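# Tight bounds for control in the presence of manipulators, and the hardness of instant runoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fitzsimmons, Hemaspaandra and Hemaspaandra defined 64 problems in which an election chair competes with manipulative voters. They stated upper bounds in the polynomial hierarchy, proved 24 of them tight using artificial voting rules, and asked whether a real-world rule can be this hard. We determine the tight bound for all 64 problems; three differ from the stated bounds. Instant-runoff voting with a single manipulator attains 45 of the bounds, including four at the third level of the hierarchy. We also show that instant runoff resists all 22 standard types of control without manipulators, and we settle their open problem on weighted Borda elections.

## 1. Introduction

### The problems

We use the model of [1]. A *rule* maps a set of candidates and a multiset of strict rankings to a possibly empty set of winners. All rules considered have a polynomial-time winner problem.

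The chair wants a distinguished candidate p to be a winner (constructive control, prefix CC) or not to be one (destructive control, prefix DC). The chair may add or delete up to a given number of candidates or voters (AC, DC, AV, DV), but may not delete p. Alternatively, the chair arranges a first round followed by a runoff in which everyone votes:

- **PV:** partition the voters into V₁, V₂ and hold a first-round contest in each part.
- **RPC:** partition the candidates into C₁, C₂ and hold a first-round contest on each part.
- **PC:** as RPC, but C₂ goes directly to the runoff.

Under **TP**, all winners of a first-round contest are promoted. Under **TE**, only a unique winner is. This gives 8 nonpartition types and 12 partition types.

Some voters are *manipulators*, who want the chair to fail. Either the chair moves first (**CF**) or the manipulators do (**MF**). With *revoting* (**CF-rev**, **MF-rev**), manipulators may change their ballots for the runoff. The question is always whether the chair can force success. There are 8·2 + 12·4 = 64 problems.

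### Previous results

Theorem 4.1 of [1] states these upper bounds:

- Σ₂ᵖ for CF and CF-rev, improved for DV to coDP (unions of an NP set and a coNP set);
- Π₂ᵖ for MF;
- for MF-rev, Π₂ᵖ under TE and Π₃ᵖ under TP.

Theorem 4.2 of [1] gives matching lower bounds for 24 problems: the 16 nonpartition problems and the 8 CCPV problems. Its rules evaluate Boolean formulas written in candidates' names. The authors ask whether real-world rules can be complete for these classes. I know of no later answer, and of no matching bounds for the other 40 problems. Control is known to be Σ₂ᵖ-complete in several cases for Kemeny, Young and Dodgson elections [2], but the winner problems of those rules are already NP-hard.

Without manipulators, there are 22 standard types: the 20 above and two in which unlimited candidates may be added. An artificial hybrid rule is NP-hard to control in all twenty types considered in [3]. The broadest results I know for natural polynomial-time rules are for fallback voting and normalized range voting, which resist 20 of the 22 [4, 5].

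### New results

In *instant-runoff voting* (IRV), a candidate *holds* a ballot if it is the highest remaining candidate on it. Its *score* is the number of ballots it holds. If all remaining candidates have equal scores, they are the winners. Otherwise all candidates of minimum score are eliminated and the count continues. This is the textbook Hare system [6]. It is neutral and anonymous, and all our IRV results use this treatment of ties.

**Theorem 1.** For each of the 64 problems, the class below is an upper bound for every rule, and some rule makes the problem complete for that class. **For each of the 45 unmarked problems, IRV is such a rule, even with one manipulator.**

| Control types | CF, CF-rev | MF | MF-rev |
|---|---|---|---|
| CCAC, DCAC, CCDC, DCDC, CCAV, DCAV | Σ₂ᵖ | Π₂ᵖ | n/a |
| CCDV, DCDV | coDP (a) | Π₂ᵖ | n/a |
| CCRPC-TE, CCPV-TE, DCPV-TE | Σ₂ᵖ | Π₂ᵖ | Π₂ᵖ |
| CCPC-TE, CCPC-TP, CCRPC-TP, CCPV-TP | Σ₂ᵖ | Π₂ᵖ | Π₃ᵖ |
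| DCPC and DCRPC, with TE or TP | Σ₂ᵖ (b) | Π₂ᵖ (b) | Π₂ᵖ (b) |
| DCPV-TP | Σ₂ᵖ | Π₂ᵖ | Π₃ᵖ (c) |

For IRV, the two problems marked (a) are complete for P^NP[1] (polynomial time with one NP query). The sixteen marked (b) are NP-complete, and the one marked (c) is Π₂ᵖ-hard.

Three entries differ from [1]. The bounds for DCPC-TP-MF-rev and DCRPC-TP-MF-rev drop from Π₃ᵖ to Π₂ᵖ. In the other direction, CCPC-TE-MF-rev is Π₃ᵖ-complete for IRV. So the Π₂ᵖ bound stated for it in [1] is false unless the hierarchy collapses. The reason is that a PC runoff can have many candidates even under TE.

The 19 marked bounds are attained by artificial rules. Entry (c) is the only one whose exact complexity for IRV remains open.

**Theorem 2.** Without manipulators, all 22 standard control problems for IRV are NP-complete. This holds whether "winner" means a winner or the unique winner.

**Theorem 3.** CCAV-MF for weighted three-candidate Borda elections is Π₂ᵖ-complete.

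The last problem is shown NP-hard and coNP-hard in [1], where its exact complexity is left open.

## 2. Upper bounds

The problems have quantifier form ∃∀ (CF and CF-rev), ∀∃ (MF), or ∀∃∀ (MF-rev). The coDP bound and its tightness are proved in [1].

Under RPC-TE and PV-TE the runoff has at most two candidates. Revotes then matter only through the number of manipulators preferring one of them. So the last quantifier can be evaluated in polynomial time.

It remains to treat DCPC and DCRPC. Given the manipulators' ballots, call a candidate set D containing p *fatal* if p would not be promoted from a first-round contest on D. The next lemma extends a characterization in [7].

**Lemma 4.** For DCPC and DCRPC, both MF and MF-rev are equivalent to the following Π₂ᵖ condition: for every choice of the manipulators' ballots, there is a fatal set.

*Proof.* If D is fatal, the chair succeeds with C₁ = D. Conversely, a successful partition must succeed when the manipulators keep their ballots. Then p either is not promoted from its first-round contest or loses the runoff. The candidate set of that contest is fatal. ∎

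## 3. Evaluating circuits with IRV

Bartholdi and Orlin [8] showed that one ballot can steer a sequence of close eliminations. Computing single transferable vote winners is also known to be P-complete [9]. We build on these two ideas to obtain a circuit simulation that withstands the chair's interference.

We write ballots as lists. A set in a list stands for its members in a fixed order. Repeated candidates are skipped, and unlisted candidates come last in arbitrary order. We use two immediate facts.

- **(F1)** Suppose that, as long as all members of a set A remain, every other candidate has a lower score than every member of A. Then the count reaches exactly A and continues as the election on A.
- **(F2)** If g has a higher score than p as long as both remain, then p is not a winner.

### The machine

Let Ψ(x,t,y) be a circuit of binary NAND gates, where x and y are bit vectors and t is one bit. Number its nodes 1,…,m: first the x-inputs, then t, then the y-inputs, then the gates in topological order, ending with the output. We pad so that m ≥ 4. Fix a *tolerance* k, which is 0 unless stated otherwise, and put κ = k+2.

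Node i has a *cell* of three candidates aᵢ, bᵢ, zᵢ. Put **c = bₘ** and **d = zₘ**. For a list σ, let ⟨σ⟩ be the ballot σ d c.

The *small ballots* are:

- one ⟨bᵢ⟩ for each x-input or y-input i;
- for each gate i with inputs f and g: 3κ copies of ⟨bᵢ⟩, 2κ copies of ⟨z_f aᵢ⟩, and 2κ copies of ⟨z_g aᵢ⟩;
- fewer than 3m padding ballots ⟨d⟩.

For a y-input i, we call bᵢ its *switch candidate* and the small ballot ⟨bᵢ⟩ its *switch ballot*.

Let L be the number of nonpadding small ballots plus 3m+k+1. Choose N ≥ 8mL and put Nᵢ = N+2iL. The *bulk ballots* of cell i are

> Nᵢ copies of ⟨aᵢ bᵢ zᵢ⟩,  Nᵢ copies of ⟨bᵢ zᵢ⟩,  Nᵢ+L copies of ⟨zᵢ bᵢ⟩.

Let T be the total number of ballots. It equals 3mN, plus the padding, plus a polynomially bounded term independent of N. Hence **T can be any integer above a polynomial threshold**. Direct calculation gives

> 3mN ≤ T ≤ 4mN,  3Nₘ+2L ≤ 4N,  and at most 3N−2 ballots rank c above d.  (1)

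In particular T ≥ 12N.

A *run* of the machine is an IRV count on these candidates and ballots, with the following changes allowed.

- Any switch candidates, and c, may be absent.
- Any switch ballots, and at most k other ballots, may be missing.
- There may be one arbitrary extra ballot μ.
- There may be further candidates, called *spectators*, and further ballots that each begin with a spectator. Every spectator begins at least 4N of these ballots, and is below c and d on every machine ballot.

**Lemma 5.** A run processes the cells in order, in stages 1,…,m. Give node i the value 1 if, at the start of stage i, bᵢ is present and has a higher score than aᵢ. Otherwise give it the value 0.

1. After stage i, the only remaining member of cell i is bᵢ if its value is 1, and zᵢ otherwise.
2. Every gate whose candidate bᵢ is present gets the NAND of its input values.
3. The count reaches a round with all the spectators and just one machine candidate, the *survivor*. The survivor is c if node m has value 1, and d otherwise.

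*Proof.* The small ballots, μ, and the missing bulk ballots number fewer than L in total. So a gap of at least L in nominal bulk scores (computed as if no bulk ballot were missing) determines the order of the actual scores.

Inductively, at the start of stage i each earlier cell has one member left, holding all that cell's bulk ballots. No member of the other cells has been eliminated. Thus aᵢ and bᵢ (if present) have bulk score Nᵢ. All other machine candidates have at least Nᵢ+L, and spectators hold at least 4N ballots.

If the value is 1, then aᵢ is eliminated and bᵢ rises to 2Nᵢ. Now zᵢ has Nᵢ+L and everyone else has at least Nᵢ+2L, so zᵢ is eliminated.

If the value is 0, then bᵢ is absent, or is eliminated before or together with aᵢ. Then zᵢ has at least 2Nᵢ+L, and aᵢ, if it remains, is eliminated next. This proves part 1.

Now consider gate i at the start of its stage. Suppose j of its two inputs have value 1, so that their z-candidates are gone. Small ballots whose list σ is exhausted are held by d. Therefore

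> score(bᵢ) − score(aᵢ) = 3κ − 2κj,

up to an error of at most k+1 < κ. This is positive exactly when j < 2, which proves part 2.

After stage m, the remaining member of cell m leads the other machine candidates by more than L in bulk score. It also receives the bulk ballots of each one that is eliminated. By (1), those others always hold fewer than 4N ballots. Part 3 follows from (F1). ∎

### Reading the inputs

A manipulator might try to make x depend on the chair's action, or to alter y. The input t detects this.

The *setting* of a run is the vector y in which yᵢ = 1 exactly when the switch candidate and switch ballot of input i are both present. A run is *clean* if no missing ballot, other than a switch ballot, begins with a member of an input cell.

Let μₓ be the list consisting of the aᵢ with xᵢ = 0 in increasing order, then b_t, then d.

**Lemma 6.** Each ballot μ determines a vector x(μ) such that the following hold in every clean run.

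1. If t gets value 1, then μ is present, the x-inputs get the values x(μ), and the y-inputs get the setting.
2. If μ begins with μₓ, then t gets value 1 and x(μ) = x.

*Proof.* An x-input i gets value 0 exactly when aᵢ holds μ at the start of stage i. The input t gets value 1 exactly when b_t holds μ at the start of its stage.

Move the members of the x-cells and the t-cell to the top of μ, keeping their order. Define x(μ) as the x-values produced by this modified ballot. These do not depend on the rest of the run, and part 2 follows.

Suppose t gets value 1. Then every candidate of the run that μ ranks above b_t was eliminated earlier, and so lies in an x-cell. Thus μ acts like the modified ballot during the x-stages. Afterwards b_t holds μ until stage m ends, so μ does not affect the y-cells. ∎

The **machine for Φ(x,y)** is the machine of the circuit Ψ = ¬t ∨ Φ(x,y). In a clean run with setting y, Lemmas 5 and 6 give:

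- **(M1)** If c is present, and either there is no extra ballot or Φ(x(μ),y) = 1, the survivor is c.
- **(M2)** If c is absent, or if μ begins with μₓ and Φ(x,y) = 0, the survivor is d.

## 4. The second level

Given Φ(x,y) with n = |y| ≥ 1, we construct instances with one manipulator and two properties.

- **(R1)** For every y, some action of the chair succeeds against every ballot μ with Φ(x(μ),y) = 1, whatever the revote.
- **(R2)** Every action determines a vector y such that, whenever Φ(x,y) = 0, the action fails against μₓ (kept in any runoff).

Then CF and CF-rev are equivalent to ∃y∀x Φ, while MF and MF-rev are equivalent to ∀x∃y Φ. These problems are Σ₂ᵖ-complete and Π₂ᵖ-complete, respectively [10]. Deleting voters needs a separate argument, given in §4.2.

### 4.1 Adding candidates, adding voters, deleting candidates

Use the machine for Φ, with limit n. Let p = c in the constructive case and p = d in the destructive case.

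For AC, the unregistered candidates are the switch candidates. For AV, the unregistered ballots are the switch ballots. In both cases (M1) and (M2) give (R1) and (R2).

For deleting candidates, replace every candidate other than p and the switch candidates by a block of n+1 clones. Each block is ordered identically on all machine ballots and in μₓ. After at most n deletions, every block is nonempty. While its first undeleted clone remains, the others hold at most one ballot. By (F1) the count reduces to a clean run, whose setting records the undeleted switch candidates. This gives (R2). Deleting only switch candidates gives (R1).

### 4.2 Deleting voters, manipulators first

Choose p as above. Use limit n, tolerance n, and 2n y-inputs, with

> Ψ = [at least n y-inputs are 0] ∧ (¬t ∨ Φ(x, y₁,…,yₙ)).

Suppose ∀x∃y Φ, and fix μ. Deleting a switch ballot does not affect the stages before its own.

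If t gets value 1, choose y with Φ(x(μ),y) = 1. Delete n switch ballots to obtain the setting (y,ȳ), where ȳ is the complement of y. Then c wins.

If t gets value 0, go through the y-cells in order. If bᵢ holds μ at the start of stage i, keep its switch ballot. Then bᵢ survives and retains μ, so this happens at most once. Otherwise delete the switch ballot, which gives the value 0. Stop after n deletions, which is possible since 2n−1 ≥ n. Again c wins.

Conversely, suppose Φ(x,y) = 0 for all y, and let the manipulator cast μₓ. During the input stages no member of a y-cell holds this ballot, because d remains. So a y-input i gets value 0 only if a ballot beginning with bᵢ is deleted. For Ψ to be 1, all n deletions must be of this kind. But then the manipulator, the x-cells and the t-cell are untouched. They give the values x and t = 1, so Ψ = 0. Thus d wins after every action.

### 4.3 Constructive partition of candidates

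One construction serves PC and RPC under both tie rules. Take the machine for Φ with T = 3τ, and add candidates p, r, s. Let G consist of all candidates except p, c and the switch candidates, ordered with r first. The nonmanipulators cast:

- the 3τ machine ballots, each with p placed on top;
- 3τ ballots G p;
- 2τ ballots s c G p.

We examine three kinds of contest.

*Containing p and no member of G.* Here p holds at least 6τ of the 8τ+1 ballots and wins uniquely.

*Containing p and a member of G.* Let g be the first member of G present. Both p and g hold at least 3τ ballots. While they remain, anyone else holds at most 2τ+1. So the count reaches {p,g}, and g wins with at least 5τ ballots.

*Containing all of G but not p.* This is a clean run with spectators r and s. When only the survivor, r and s remain, s is eliminated. Its ballots give a majority to c if c is the survivor, and to r otherwise.

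So the chair succeeds exactly when G lies in a first-round contest without p, and c is the survivor there. (Under PC, if p ∈ C₁, then p meets G either in C₁ or in the runoff.) Now (M2) gives (R2). For (R1), let C₁ consist of G, c and the switch candidates with yᵢ = 1.

### 4.4 Partition of voters

We use two machines and a rival so strong that the chair must keep each machine intact to stop it.

Take disjoint copies M¹ and M² of the machine for Φ, each with T ballots, and add a candidate r. On each nonswitch ballot of Mʲ, put r immediately after cʲ and the other machine's candidates last. Merge the two switch ballots of input i into the single ballot

> bᵢ¹ d¹ c¹ bᵢ² d² c² r.

There are now A = 2T−n machine ballots. Some rank r above dʲ, but this cannot affect the count until cʲ is eliminated. So when r serves as a spectator, (M1) and (M2) still determine whether cʲ is the last candidate of Mʲ.

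Define

> (δ₁,δ₂) = (0,0) for DCPV-TE,  (1,0) for CCPV-TE,  (1,1) under TP,

and let δ = δ₁+δ₂. Add A−1−δ ballots r c¹, called *r-ballots*. With the manipulator there are 2A−δ voters. Let p = c¹ in the constructive case and p = r in the destructive case.

*If promoted, r wins the runoff uniquely.* It holds more than a third of the ballots, so it is never lowest among three or more candidates. Against a single opponent it has a majority: it gets the r-ballots and the T−n nonswitch ballots of a machine not containing that opponent.

**Proof of (R1).** Put the nonswitch ballots of Mʲ in Vⱼ. Put the manipulator and the switch ballots with yᵢ = 1 in V₁, and the other switch ballots in V₂. Let Aⱼ be the number of machine ballots in Vⱼ. Give V₁ exactly A₁−1−δ₁ of the r-ballots, and V₂ the remaining A₂−δ₂.

In Vⱼ, a candidate of the other machine holds at most n+1 < N ballots while r and all of Mʲ remain. By (F1) the count reduces to a run of Mʲ with spectator r. By (M1) the survivor is cʲ, and its margin over r is at least δⱼ.

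Hence r is not promoted, and in the constructive cases c¹ is. If c² is also promoted, c¹ beats it using the r-ballots and the nonswitch ballots of M¹.

**Proof of (R2).** Here the manipulator's ballot for x is μₓ¹ μₓ² r. Let y record which switch ballots lie in the manipulator's part. Suppose the chair succeeds. We show that Φ(x,y) = 1.

Since r is not promoted, each Vⱼ has a round with at least two candidates in which r has minimum score. Fix such a round, and another candidate eⱼ remaining in it. Let Vⱼ contain ρⱼ r-ballots and νⱼ other ballots. Every opponent of r in this round holds at least ρⱼ of those other ballots, so νⱼ ≥ ρⱼ. Also

> (ν₁−ρ₁) + (ν₂−ρ₂) = 2+δ ≤ 4.

Thus eⱼ holds all but at most four of the νⱼ ballots.

At least N > 12 ballots begin c¹ r, and at least N begin c² r. It follows that {e₁,e₂} = {c¹,c²}. Rename the parts so that eⱼ = cʲ. Then νⱼ ≥ N−4, so ρⱼ ≥ N−8 > 4. A third candidate would need ρⱼ ballots, so the chosen round consists of r and cʲ alone.

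The chair's success requires cʲ to have margin at least δⱼ in this round. (For CCPV-TE, note that c¹ can be promoted only from V₁.) Together, c¹ and c² therefore receive at least A of the 2A−δ votes. The r-ballots and the manipulator's ballot go to r. So every machine ballot in Vⱼ prefers cʲ to r.

Consequently all nonswitch ballots of Mʲ lie in Vⱼ, and ρⱼ ≥ T−n−4 ≥ 4N. As before, the manipulator's part reduces to a clean run with setting y. Its survivor is cʲ, so (M2) gives Φ(x,y) = 1. ∎

This proves every unmarked second-level entry of Theorem 1, and the Π₂ᵖ-hardness of (c).

## 5. The third level

We reduce from the Π₃ᵖ-complete problem ∀u∃v∀w Θ(u,v,w) [10]. The chair encodes (u,v) in the set of runoff candidates. A first-round machine checks that u agrees with the manipulator's ballot. A second machine evaluates Θ in the runoff.

Let M′ be the machine for Θ, with w as its x-input and (u,v) as its y-input. Primes denote its parameters, and **p = c′**. Let Z(u,v) be its candidate set with the switch candidates for the zeros of (u,v) removed. By (M1) and (M2):

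> (∗) On Z(u,v), the ballots of M′ elect p against every extra ballot if and only if ∀w Θ(u,v,w).

Call a ballot of M′ *high* if it ranks p above d′. By (1), at most T′/4−2 ballots are high.

Each construction has a checking machine M, with x-input u and output candidates c and d. It also has an ordered set G beginning with a new candidate r. For a ballot B of M′, let B⁺ be B with the list c G inserted immediately after d′.

### 5.1 CCPV-TP-MF-rev

Let H be the candidate set of M′. Let M be the machine, on new candidates and with tolerance 1, for

> Φ(u,y) = [ {h ∈ H : y_h = 0} = Z(u,v) for some v ].

This condition has a polynomial-size circuit, since v can be read from y. Pad M so that m ≥ 6m′, and choose T = 2τ and T′ = 3τ. By (1),

> 6N ≤ 2τ/(3m′) < 3τ/(4m′) ≤ N′.

Let G consist of r and all candidates of M except c.

Match the ballots of M injectively to those of M′, matching the switch ballot for h to a ballot beginning with h. The nonmanipulators cast:

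- σ d B⁺ for each nonswitch ballot ⟨σ⟩, where B is its partner;
- h b_h d B⁺ for the switch ballot of h, where B is its partner (we call this the *ticket* of h);
- G B⁺ for each of the τ unmatched ballots B.

**(i) p loses every runoff containing a member of G.** The first such member g holds at least τ ballots. While g remains, p can hold only ballots made from a high B, and the manipulator's ballot. These number fewer than τ, so (F2) applies.

**(ii) A runoff on Z(u,v) ∪ {c} reduces to the election in (∗).** Initially c holds fewer than 3N ballots, by (1). Every other candidate holds at least N′−3N > 3N. So c alone is eliminated. The ballots restricted to H are those of M′.

**(iii) Suppose V₂ consists of the tickets of a nonempty set Z ⊆ H and at most one nonmanipulator ballot beginning with c.** The winners of V₂ are then its first choices. In V₁, each member of H holds at most two ballots while r and all of M remain. So the count reduces to a clean run of M with spectator r, in which y_h = 0 exactly for h ∈ Z. The survivor holds at least 2τ−|H|−1 > τ+1 ballots and wins V₁.

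Suppose the quantified formula is true. Given μ, put u = x(μ) and choose v with ∀w Θ(u,v,w). Let V₂ be the tickets of Z(u,v). By (iii) and (M1), the runoff is on Z(u,v) ∪ {c}. By (ii) and (∗), p wins against every revote.

Suppose the formula is false. Choose u with ∀v∃w ¬Θ(u,v,w), and let the manipulator cast μᵤ, whose first choice lies in G. Assume some partition succeeds against every revote. Then p wins one part, say V₂, and by (i) no member of G is promoted. In particular V₂ is nonempty, since an empty part promotes everyone.

Only one ballot in the election begins with p. Eliminating candidates of score zero transfers no ballots. So if any candidate began two ballots of V₂, then p would lose V₂.

The first choices in V₂ are therefore distinct, and all are promoted. None lies in G, so V₂ has the form in (iii). The winner of V₁ must be c, and (M2) gives Z = Z(u,v) for some v. By (ii) and (∗), some revote defeats p. This is a contradiction. ∎

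### 5.2 CCPC-TE, CCPC-TP and CCRPC-TP, with MF-rev

Under RPC, the candidates of the second machine can advance together only by tying exactly. We give the chair a way to arrange this tie against any first-round ballot.

**Positions.** Form K disjoint sets of candidates, called *positions*:

- {h} for each nonswitch candidate h of M′;
- {h, h̄} for each switch candidate h of M′, where h̄ is new;
- a new singleton {e};
- three sets Eⱼ = {e_{j,P} : P a position}, for j = 1,2,3, each of K new candidates;
- enough new singletons to make K prime.

Let H be their union. The candidates of M′ are called *real*. A set S ⊆ H is *admissible* if it contains exactly one member of each position. Its real members then form some Z(u,v). It also contains e_{1,P₁}, e_{2,P₂} and e_{3,P₃} for some positions P₁, P₂, P₃.

**The checker.** Let M have H∖{p} as its switch candidates, with all its other candidates new. It is the machine for

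> Φ(u,y) = [ {p} ∪ {h : y_h = 0} is admissible, with real part Z(u,v) for some v ].

Fix its size T. Next choose a prime ℓ > max(K, 2T+3, 50m′), large enough that M′ can be built with

> T′ = Kℓ−1  and  N′ ≥ ℓ+6.

Since K > 3m′, every ℓ above a polynomial threshold is large enough. By Bertrand's postulate, K and ℓ can be taken polynomially bounded.

**Heads.** A *head* is a list to be placed above a ballot of M′. For each position P, form the three heads

> e_{1,P} P,  e_{2,P} P,  (E₃∖{e_{3,P}}) P,

and ℓ−2−ε_P *plain heads* consisting of P alone. Here ε_P is 1 for E₁ and E₂, is K−1 for E₃, and is 0 otherwise.

There are Kℓ−1 heads, and each candidate occurs in at most ℓ+1 of them. Restricted to an admissible S, every head is nonempty, and the member of P comes first on exactly

> ℓ − [P=P₁] − [P=P₂] + [P=P₃]  (2)

heads.

Match the heads bijectively to the ballots of M′, subject to the following condition for each real h. All heads containing h, and five plain heads e, are matched to ballots beginning with h. This is possible because N′ ≥ ℓ+6. Then put c in front of ⌈2ℓ/3⌉ of the other plain heads e.

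**Ballots.** Each matched pair (η,B) of a head and a ballot produces one nonmanipulator.

1. For T of the pairs with plain head p, use the ballots p ⟨σ⟩, one for each ballot ⟨σ⟩ of M.
2. For every other pair with B high, use G η B⁺.
3. Divide the remaining pairs into groups of size between 4N and 8N. For a pair in group j, use sⱼ η B⁺, where sⱼ is new.

Here G consists of r, the sⱼ, and all nonswitch candidates of M except c. At least ℓ−2−T > T+1 ballots have type 2. Type 3 ballots form a strict majority of all Kℓ voters, and they rank c and all of G above p.

**(i) p loses every contest containing a member of G.** The first such member holds all type 2 ballots. While it remains, p holds at most T+1 ballots. Apply (F2).

**(ii) A contest containing G but not p is a clean run of M. Its unique winner is c if c is the survivor, and r otherwise.** The spectators are r and the sⱼ. After the run, the survivor and r each hold at least T ≥ 12N ballots. While both remain, each sⱼ holds at most 8N+1. So the count reaches the survivor and r. Type 3 ballots rank c above r above d, and they decide the result.

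**(iii) For admissible S with real part Z(u,v), p wins the runoff on S ∪ {c} exactly when it wins the election in (∗) with the same extra ballot.** Initially e holds at most ℓ+2−⌈2ℓ/3⌉ ballots. Candidate c holds at least ⌈2ℓ/3⌉, and all others hold at least ℓ−2. So e alone is eliminated.

Every real member of S now holds at least ℓ+3 ballots. While these candidates remain, any other candidate can hold only the revote and ballots in whose heads it occurs. That is at most ℓ+2 ballots. By (F1) the count reaches Z(u,v).

On this set the ballots are those of M′, except for the order below p on type 1 ballots. That order cannot affect whether p wins.

**(iv) A contest on an admissible S has either one winner or all of S as winners.** The winners share the Kℓ ballots equally. Their number therefore divides Kℓ and is at most K. As K < ℓ are primes, it is 1 or K.

Suppose the quantified formula is true. Given μ, put u = x(μ) and choose v with ∀w Θ(u,v,w). Requiring real part Z(u,v) fixes an admissible S outside E₁ ∪ E₂ ∪ E₃. Let h be μ's favorite among these fixed candidates and all of E₁ ∪ E₂ ∪ E₃. Let P be its position, and choose (P₁,P₂,P₃) to be

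- (Q,P,Q) if h is e_{1,Q} or e_{3,Q};
- (P,Q,Q) if h is e_{2,Q};
- (P,P,P) otherwise.

Then h ∈ S. By (2), in the contest on S, candidate h holds ℓ−1 nonmanipulator ballots and everyone else holds ℓ. With μ, all of S ties.

Take C₂ = S. By (ii) and (M1), c uniquely wins C₁. So under all three control types the runoff is on S ∪ {c}. By (iii) and (∗), p wins against every revote.

Suppose the formula is false. Let the manipulator cast μᵤ, where ∀v∃w ¬Θ(u,v,w), and assume some partition succeeds against every revote. By (i), G lies in a first-round contest without p. By (i) and (ii), c is the survivor there. By (M2), the other part is an admissible S with real part Z(u,v) for some v.

Under PC the runoff is on S ∪ {c}. Under RPC-TP, (iv) leaves one more possibility containing p, namely {p,c}, which c wins by majority. On S ∪ {c}, some revote defeats p, by (iii) and (∗). This is a contradiction. ∎

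## 6. The marked entries

### 6.1 Tightness for general rules

**Entries (b).** Define a rule as follows. Unless exactly one candidate's name encodes a formula Φ(x,y), nobody wins. Otherwise call that candidate p. It wins uniquely, except that nobody wins when all of the following hold:

- there is exactly one ballot;
- a candidate Xᵢ is present for every bit of x;
- Φ(x,y) = 1, where xᵢ says whether Xᵢ is ranked above p, and yⱼ says whether a candidate Yⱼ is present.

Given Φ with |x| ≥ 1, take p, all the Xᵢ and Yⱼ, and a single voter who is a manipulator.

For (R1), let C₁ consist of p, all Xᵢ, and the Yⱼ with yⱼ = 1. For (R2), note that X₁ never wins a contest. So at most one contest contains both p and X₁, and the partition determines which Yⱼ it contains. These define y, which is arbitrary if there is no such contest. If the ballot encodes an x with Φ(x,y) = 0, then p uniquely wins every contest it enters.

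**Entry (c).** Reserve three candidate names p, q, o. On a candidate set C, let W be the IRV winners on C∖{q,o}. If o ∈ C, the winners are W together with q, if present. If o ∉ C, then q (if present) wins exactly when p ∉ W, and nobody else wins.

Add q and o to the instance of §5.1. Under any partition of voters, this rule promotes q and exactly the candidates IRV would promote in the original instance. Then q loses the runoff exactly when p wins the original runoff. So destructive control against q is Π₃ᵖ-hard.

### 6.2 Their complexity for IRV

**Entries (a).** Adding a ballot that begins with an IRV winner makes that candidate the unique winner. Indeed, all nonfinal rounds are unchanged, and any final tie is broken in its favor.

So deleting an additional manipulator never hurts the chair. If the others could defeat the chair without this voter, the voter could preserve that result by supporting a suitable winner. It also never hurts to delete a manipulator in place of a nonmanipulator, whose ballot the manipulator could have copied.

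The chair may therefore delete as many manipulators as the limit allows. If this exhausts the limit, a coNP question remains. Otherwise no manipulators are left, and an NP question remains. One NP query suffices.

The problem is coNP-hard with limit 0, using the machine for a formula with no y-inputs. It is NP-hard by Theorem 2. These two facts give P^NP[1]-hardness: compute the single query and how the output depends on its answer, then apply the appropriate reduction.

**Entries (b).** Let all manipulators rank p first, in both rounds. If the chair can succeed, there is a fatal set for these ballots, as in Lemma 4. Follow the count on that set to the last round containing p, and let S be the candidates in that round. Then |S| ≥ 2 and p has minimum score. Under TP, some candidate also has a strictly higher score.

Changing the manipulators' ballots can only lower p's score on S and raise the other scores. So S is fatal for all their ballots, and C₁ = S succeeds in all four modes. The existence of such an S is an NP condition. Hardness follows from Theorem 2.

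This completes the proof of Theorem 1, given Theorem 2. ∎

## 7. Proofs of Theorems 2 and 3

### Theorem 2

Membership in NP is clear. For hardness, we reduce from satisfiability of Φ(y). Use the circuit Ψ = Φ(y) and no manipulator. By Lemma 5, c can be the survivor only if Φ is satisfiable. In a clean run without an extra ballot, the y-inputs equal the setting.

The constructions of §4.1 and §4.3 therefore give NP-hardness for their control types. They also cover unlimited adding of candidates, since the limit there is vacuous. For DV, use this machine with limit and tolerance n.

For PV, use §4.4 with Ψ = Φ(y) ∨ Φ(ȳ) in both machines, and fix the manipulator's ballot to begin with r. This ballot affects no input. The two parts get complementary settings, so both machines accept when y satisfies Φ. Conversely, the proof of (R2) shows that success requires an accepting run.

It remains to treat DCPC and DCRPC. Given a CNF formula with q clauses, put Q = 2q+2. The candidates are p, r and the literals. The ballots are:

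- 2Q−1 ballots beginning with p;
- 2Q ballots r p;
- Q ballots λ ¬λ p for each literal λ;
- for each clause, two ballots listing its literals and then p.

Given a satisfying assignment, let C₁ consist of p, r and the true literals. Then p has the unique lowest score and is eliminated.

Conversely, suppose p has minimum score on a set S with |S| ≥ 2. A literal holds at most 2Q+2q < 4Q−1 ballots. So r ∈ S, since otherwise p would hold at least 4Q−1. Hence p holds at most 2Q ballots. This forces S to contain a literal of every variable and of every clause. If S contained two opposite literals, each would hold at most Q+2q < 2Q−1 ballots, fewer than p. So S gives a satisfying assignment. For an unsatisfiable formula, p therefore uniquely wins every contest it enters.

In all the constructive reductions, yes-instances let the chair make p the unique winner, and in no-instances p never wins. In all the destructive reductions, yes-instances let the chair make p lose, and in no-instances p always wins uniquely. So both winner models are covered. ∎

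### Theorem 3

Membership follows from the ∀∃ form. For hardness we use the complement of Generalized Subset Sum, which is Π₂ᵖ-complete [11, 12]. Given positive integers αᵢ, βⱼ and θ in binary, it asks whether for every subset sum X of the αᵢ there is a subset sum Y of the βⱼ with X+Y = θ.

Let W = Σαᵢ, and take candidates p, a, b. The registered voters are manipulators of weights αᵢ, a voter p a b of weight W, and a voter b p a of weight θ. The unregistered voters vote a p b and have weights βⱼ. The chair may add any number of them.

Moving p to the bottom of a ballot cannot reduce either opponent's lead over p. So we may assume that the manipulators rank p last. Let X be the total weight of those voting a b p, and let Y be the added weight. Then

> score(a) − score(p) = X+Y−θ,  score(b) − score(p) = θ−X−Y.

Thus p is a winner exactly when X+Y = θ. ∎
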